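\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newtheorem*{constr}{Construction}
\newtheorem*{remarks}{Remarks}

\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pa}{\mathcal{P}}
\DeclareMathOperator{\ham}{ham}

\title{Packing loose Hamilton cycles in quasirandom hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lenz, Mubayi and Mycroft proved that a quasirandom $k$-uniform hypergraph on $n$ vertices with constant density and minimum vertex degree $\Omega(n^{k-1})$ has a loose Hamilton cycle whenever $k-1$ divides $n$. For $k\ge3$ and under the same hypotheses, we show that the maximum number of edge-disjoint loose Hamilton cycles equals the value of an explicit linear programme up to an additive error of $O(n^{k-2})$. A construction shows that the order of this error is best possible. We also give an exact criterion for such a hypergraph, regular or not, to decompose into loose Hamilton cycles, provided that its minimum degree exceeds the number of cycles by a constant factor.
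\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ is a family of $k$-element subsets, called \emph{edges}, of a vertex set $V(H)$. A \emph{loose cycle} is a $k$-graph whose edges can be arranged cyclically so that consecutive edges share exactly one vertex, other pairs of edges are disjoint, and no vertex lies in three edges. The two vertices that an edge shares with its neighbours are its \emph{joints}. A \emph{loose Hamilton cycle} of $H$ is a loose cycle in $H$ covering all $n$ vertices. It has $n/(k-1)$ edges, so it can exist only if $k-1$ divides $n$. We write $\ham(H)$ for the maximum number of edge-disjoint loose Hamilton cycles in $H$, $d_H(v)$ or $d(v)$ for the number of edges containing $v$, and $\delta_1(H)$ for the minimum of these degrees.

Once a condition is known to force a Hamilton cycle, one would like to know how many edge-disjoint ones it forces. We study this question for the weakest standard notion of hypergraph quasirandomness.

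\subsection{Quasirandomness conditions}

\begin{definition}
A $k$-graph $H$ on $n$ vertices is an \emph{$(n,p,\mu)$ $k$-graph} if, for all $X_1,\dots,X_k\subseteq V(H)$, at least $p|X_1|\cdots|X_k|-\mu n^k$ tuples in $X_1\times\dots\times X_k$ form an edge. It is an \emph{$(n,p,\mu,\alpha)$ $k$-graph} if in addition $\delta_1(H)\ge\alpha\binom n{k-1}$.
\end{definition}

\begin{thm}[Lenz, Mubayi and Mycroft~\cite{LMM}]\label{LMM}
For $k\ge2$ and $0<p,\alpha<1$ there are $n_0$ and $\mu>0$ such that every $(n,p,\mu,\alpha)$ $k$-graph with $n\ge n_0$ divisible by $k-1$ has a loose Hamilton cycle.
\end{thm}

H\`an, Han and Morris~\cite{HHM} gave a sparse version of this theorem. Han, Im, Kim and Yang~\cite{HIKY} weakened quasirandomness to the absence of large $k$-partite holes, and Han, Shu and Wang~\cite{HSW} studied cycles with larger overlaps. These results concern the existence of one spanning structure.

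\subsection{Packings and decompositions}

For graphs, K\"uhn and Osthus~\cite{KO} decomposed dense regular robust expanders of even degree into Hamilton cycles. For hypergraphs, Frieze and Krivelevich~\cite{FK} covered almost all edges by edge-disjoint Hamilton cycles under a much stronger form of quasirandomness. Under large minimum codegree, Ferber, Krivelevich and Sudakov~\cite{FKS} covered a constant fraction of the edges by edge-disjoint loose Hamilton cycles. In the same setting Joos, K\"uhn and Sch\"ulke~\cite{JKS} found the packing number of tight Hamilton cycles asymptotically, in terms of the densest regular spanning subgraph. Very recently Lang, Piga and Sanhueza-Matamala~\cite{LPS} decomposed large complete $k$-graphs into Hamilton cycles of any overlap, subject to divisibility; they report similar independent work of Keevash and Staden. Hou and Zhang~\cite{HZ} gave a general criterion for a regular hypergraph to decompose into perfect matchings.

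The hypotheses of Theorem~\ref{LMM} impose no regularity and no codegree condition. As is pointed out in~\cite{LMM}, they do not even force an approximate decomposition, so the value of $\ham(H)$ must depend on the finer structure of $H$.

\subsection{New results}

In a loose Hamilton cycle, each vertex is either a joint of two edges or a non-joint of one. This suggests a linear programme. A \emph{weighting} of $H$ assigns a number $w(e,J)\ge0$ to each edge $e$ and each pair $J\subseteq e$, with $\sum_Jw(e,J)\le1$ for every $e$. The \emph{load} of a vertex $v$ is
\[
\sum_{e\ni v}\Big(\sum_{J\not\ni v}w(e,J)+\frac12\sum_{J\ni v}w(e,J)\Big).
\]
A \emph{$t$-weighting} is a weighting in which every load equals $t$. Let $f(H)$ be the largest real $t$ for which $H$ has a $t$-weighting. Any $t$ edge-disjoint loose Hamilton cycles give a $t$-weighting, and the loads always sum to $k-1$ times the total weight. Hence
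\[
\ham(H)\le f(H)\le\min\{\delta_1(H),\,(k-1)|H|/n\}.
\]
Our main theorem shows that the first inequality is almost tight under precisely the hypotheses of Theorem~\ref{LMM}.

\begin{thm}\label{main}
For $k\ge3$ and $0<p,\alpha<1$ there are $n_0$ and $\mu,c,C>0$ such that every $(n,p,\mu,\alpha)$ $k$-graph $H$ with $n\ge n_0$ divisible by $k-1$ satisfies $f(H)\ge cn^{k-1}$ and
\[
f(H)-Cn^{k-2}\le\ham(H)\le f(H).
\]
\end{thm}

When we try to use every edge, a mild degree condition removes the error altogether.

\begin{thm}\label{exact}
For $k\ge3$ and $0<p,\eps<1$ there are $n_0$ and $\mu>0$ such that the following holds. Let $H$ be an $(n,p,\mu)$ $k$-graph with $n\ge n_0$ divisible by $k-1$. Put $t=(k-1)|H|/n$, and suppose that $\delta_1(H)\ge(1+\eps)t$. Then $H$ decomposes into loose Hamilton cycles if and only if $t$ is an integer and
\begin{equation}\label{hall}
2\sum_{v\in S}(d(v)-t)\le\sum_{e\in H}\min\{2,|e\cap S|\}\qquad\text{for all }S\subseteq V(H).
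\end{equation}
\end{thm}

\begin{cor}\label{regular}
For $k\ge3$ and $0<p<1$ there are $n_0$ and $\mu>0$ such that, if $H$ is an $(n,p,\mu)$ $k$-graph with $n\ge n_0$ divisible by $k-1$ whose degrees differ by at most $\mu n^{k-1}$, then $\ham(H)=\lfloor(k-1)|H|/n\rfloor$.
\end{cor}

\begin{remarks}\leavevmode
\begin{itemize}
\item The value $f(H)$ can be computed in polynomial time, and it gives $\ham(H)$ up to a factor $1+O(1/n)$. By duality it is the minimum, over real vectors $y$ with $\sum_vy_v=1$, of
\[
\sum_{e\in H}\max\Big\{0,\ \max_J\Big(\sum_{v\in e}y_v-\frac12\sum_{v\in J}y_v\Big)\Big\}.
\]
\item We use Theorem~\ref{LMM} to show that $f(H)\ge cn^{k-1}$. The arguments below need $k\ge3$ and constant $p$.
\end{itemize}
\end{remarks}

The next proposition shows that the order of the error in Theorem~\ref{main} cannot be reduced. It also shows that the degree condition in Theorem~\ref{exact} cannot be weakened to $\delta_1(H)>t$.

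\begin{prop}\label{constr}
For $k\ge3$ and $\mu>0$ there is $c>0$ such that, for all large $n$ divisible by $k-1$, some $(n,2^{-k},\mu,2^{-k})$ $k$-graph $H$ has the following properties.
\begin{enumerate}[noitemsep,label=(\alph*)]
\item The number $t=(k-1)|H|/n$ is an integer, \eqref{hall} holds, and $\delta_1(H)>t=f(H)$.
\item $\ham(H)\le f(H)-cn^{k-2}$.
\end{enumerate}
\end{prop}

Our constant $c$ here tends to zero with $\mu$, which leaves one question about the second-order term.

\begin{problem}
Can $C$ in Theorem~\ref{main} be made arbitrarily small by decreasing $\mu$?
\end{problem}

\subsection{Structure and notation of this paper}

Section~\ref{sec:method} states five key lemmas and deduces Theorems~\ref{main} and~\ref{exact} and Corollary~\ref{regular}. The lemmas are proved in Section~\ref{sec:proofs}, and Proposition~\ref{constr} in Section~\ref{sec:constr}.

We fix $k\ge3$, and all constants may depend on $k$. Unless stated otherwise, $k$-graphs have vertex set $V$ of size $n$. We write $|F|$ for the number of edges of $F$ and $\Delta(F)$ for its maximum vertex degree. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$. Inessential rounding is ignored. We often use that at most $n^{k-2}$ edges contain two given vertices. We also use the integrality of flows: a real flow with integer net supplies can be made integral by rounding each value up or down.

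\section{Marked hypergraphs and the key lemmas}\label{sec:method}

To prove Theorem~\ref{main} we round an optimal weighting to a subgraph in which every edge has prescribed joints. This subgraph need not be quasirandom, but a convexity argument shows that it is quasirandom around a small set of vertices. That is enough to build the gadgets we need. Some vertices may be joints of very few edges. We split these edges into paths and cover them first, at a cost of $O(n^{k-2})$ cycles. The rest is then decomposed exactly by absorption.

A \emph{marked $k-$graph} $G$ is a $k$-graph in which each edge has two distinguished vertices, its \emph{joints}. The other vertices of the edge form its \emph{inner set}. The \emph{joint degree} $j_G(v)$ is the number of edges in which $v$ is a joint, and $J(G)=\{v:j_G(v)>0\}$. The \emph{load} of $v$ is $b_G(v)=d_G(v)-j_G(v)/2$, so the loads sum to $(k-1)|G|$. The \emph{imbalance} of $G$ is the difference between its largest and smallest loads. We call $G$ \emph{balanced} if all loads equal the same integer. For a $k$-graph $D$, the notation $G\sm D$ ignores any marks on $D$.

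From now on all paths and cycles are loose, and a vertex shared by two of their edges must be a joint of both. A path has at least one edge. Its \emph{ends} are the two joints that lie in only one edge, and its other vertices are \emph{internal}. Thus ends have load $1/2$ and internal vertices have load $1$. A \emph{path system} is a union of vertex-disjoint paths.

Let $h=h(k)\ge2$ be the constant of Lemma~\ref{network}, which does not involve the notions defined here. A \emph{gadget} with \emph{body} $W$ is a collection of edge-disjoint paths of one of the four kinds below. Its \emph{roots} lie outside $W$, and no edge contains two different roots.
\begin{enumerate}[noitemsep,label=(\alph*)]
\item A \emph{connector} for distinct roots $u,v$ is a path on $W\cup\{u,v\}$ with ends $u,v$.
\item An \emph{absorber} for a set $S$ of $k-1$ roots is a pair of paths, on $W$ and on $W\cup S$, with the same ends.
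\item An \emph{internal switch} for roots $u_1,\dots,u_s$ consists of paths $P_i$ on $W\cup\{u_i\}$, all with the same two ends in $W$.
\item An \emph{end switch} for roots $u_1,\dots,u_s$ consists of paths $P_i$ on $W\cup\{u_i\}$, where $P_i$ joins $u_i$ to a common vertex of $W$.
\end{enumerate}
In (c) and (d) we have $1\le s\le h$, and roots may be repeated. A \emph{request} specifies a kind and a choice of roots, which in cases (a) and (d) must lie in $J(G)$. It has \emph{$\xi$-many} gadgets in $G$ if, for some $r\le1/\xi$, at least $\xi n^r$ sets of size $r$ are bodies of such gadgets.

\begin{definition}
A marked $k$-graph is \emph{$\xi$-rich} if every request has $\xi$-many gadgets. It is \emph{$\zeta$-flexible} if every two vertices have $\zeta$-many internal switches and its imbalance is at most $\zeta^3n^{k-1}$.
\end{definition}

\begin{lemma}\label{inherit}
Let $1/n\ll\eps\ll\xi$ and let $G$ be $\xi$-rich.
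\begin{enumerate}[noitemsep,label=(\roman*)]
\item All degrees and all positive joint degrees of $G$ are at least $\xi n^{k-1}$.
\item If $|Z|\le\eps n$ and $\Delta(D)\le\eps n^{k-1}$, then every request has $(\xi/2)$-many gadgets in $G\sm D$ whose bodies avoid $Z$.
\item Fix $0<\gamma,\rho\le1$. Independently keep each vertex with probability $\gamma$ and each edge with probability $\rho$. With high probability the resulting $G'$ is $\xi'$-rich, where $\xi'$ depends only on $\xi$ and $\rho$, and $J(G')=J(G)\cap V(G')$. Moreover, the degrees and joint degrees of the kept vertices are multiplied by $\rho\gamma^{k-1}$, up to $o(n^{k-1})$.
\end{enumerate}
The assertions about gadgets in (ii) and (iii) also hold for each request separately.
\end{lemma}

\begin{proof}
At most $n^{r-i}$ sets of size $r$ contain a given $i$-set. Applied to switches with one root, this gives (i). It also shows that only $O(\eps n^r)$ bodies meet $Z$ or span an edge of $D$ together with at most one root, which gives (ii).

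For (iii), fix one gadget for each body and condition on keeping the roots. In expectation at least $\xi\rho^{3h/\xi}(\gamma n)^r$ of these gadgets survive. One vertex affects at most $n^{r-1}$ of them. One edge affects at most $n^{r-k}$, or $n^{r-k+1}$ if it contains a root. By McDiarmid's inequality the count is concentrated with failure probability $e^{-\Omega(n)}$, and there are polynomially many requests. Degrees are treated in the same way.
\end{proof}

Call a marked $k$-graph \emph{$(\tau,\mu)$-ordered} if $V$ has a linear order with the following property. Whenever $X_2,\dots,X_k$ lie among the last $3\tau n$ vertices and all of $X_1\cup X_2$ precedes all of $X_3\cup\dots\cup X_k$, at least $\tau|X_1|\cdots|X_k|-\mu n^k$ tuples in $X_1\times\dots\times X_k$ form an edge whose joints are their first two entries. The first key lemma produces such a structure.

\begin{lemma}[Rounding lemma]\label{round}
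Let $1/n\ll\mu\ll\tau\ll p,c$. If an $(n,p,\mu)$ $k$-graph $H$ has a $t$-weighting with $t\ge cn^{k-1}$, then some subgraph of $H$ has a $(\tau,2\mu)$-ordered marking with all loads $t\pm n$. If also $t$ is an integer and $tn=(k-1)|H|$, then $H$ itself has a balanced $(\tau,2\mu)$-ordered marking.
\end{lemma}

The \emph{$\beta$-core} $G_\beta$ of $G$ is its largest subgraph in which all positive joint degrees are at least $\beta n^{k-1}$. It is found by repeatedly taking a vertex of smaller joint degree and deleting the edges in which it is a joint. So $G\sm G_\beta$ consists of the edges with a joint outside $J(G_\beta)$.

\begin{lemma}[Core lemma]\label{core}
Let $1/n\ll\mu\ll\xi\ll\beta\ll\delta\ll\zeta\ll\tau$, and let $G$ be $(\tau,\mu)$-ordered with all degrees at least $\tau n^{k-1}$. Then $|V\sm J(G_\beta)|\le\delta n$ and $\Delta(G\sm G_\beta)\le2\delta n^{k-1}$. Moreover, $G_\beta$ is $\xi$-rich, and every two vertices have $\zeta$-many internal switches in $G_\beta$.
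\end{lemma}

The edges outside the core are handled by the next lemma, which needs no quasirandomness.

\begin{lemma}[Path decomposition lemma]\label{paths}
Every marked $k$-graph on $n$ vertices decomposes into paths so that each vertex is an end of $O(n^{k-2})$ of them. The implied constant depends only on $k$.
\end{lemma}

The last two key lemmas find spanning structures in rich $k$-graphs.

\begin{lemma}[Linking lemma]\label{link}
Let $1/n\ll\eps\ll\xi,\zeta\ll1$, and let $G$ be $\xi$-rich and $\zeta$-flexible. Suppose that $\Delta(D)\le\eps n^{k-1}$, $|Z|\le\eps n$, $1\le m\le\eps n$ and $n-|Z|\equiv m\pmod{k-1}$. For any distinct $u_1,v_1,\dots,u_m,v_m\in J(G)\sm Z$, there are vertex-disjoint paths in $G\sm D$, the $i$th with ends $u_i,v_i$, which cover exactly $V\sm Z$.
\end{lemma}

\begin{lemma}[Hamilton decomposition lemma]\label{decomp}
Let $1/n\ll\xi$ with $n$ divisible by $k-1$. Every balanced $\xi$-rich marked $k$-graph decomposes into Hamilton cycles.
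\end{lemma}

We mostly use the linking lemma through a corollary, for which we need a simple observation.
\begin{itemize}
\item[$(*)$] Let $1/n\ll\eps,1/K$, and suppose that each vertex lies in at most $d$ members of a family of nonempty sets of size at most $K$. Then the family splits into at most $(K+2/\eps)d+1$ groups, each consisting of disjoint sets of total size at most $\eps n$.
\end{itemize}
Indeed, when the sets are placed greedily, at most $Kd$ groups meet the current set and at most $2d/\eps$ groups have more than $\eps n/2$ vertices.

\begin{cor}\label{complete}
Let $1/n\ll\eta\ll\eps\ll\xi,\zeta\ll1$ and $\eta\ll1/K$, with $n$ divisible by $k-1$. Let $G$ be $\xi$-rich and $\zeta$-flexible, and let $\Delta(D)\le\eps n^{k-1}$. The path systems below have their ends in $J(G)$, but need not lie in $G$.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item Let $F$ be a nonempty path system and $Z$ a set disjoint from it, with $|V(F)\cup Z|\le\eps n$ and $|Z|$ divisible by $k-1$. Then edges of $G\sm D$ complete $F$ to a cycle on $V\sm Z$.
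\item Take edge-disjoint path systems, each with at most $K$ vertices, such that every vertex lies in at most $\eta n^{k-1}$ of them. Then edges of $G\sm D$ complete them to at most $\sqrt\eta\,n^{k-1}$ edge-disjoint Hamilton cycles. Each system lies in one cycle, and systems in the same cycle are vertex-disjoint.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), add the internal vertices of $F$ to $Z$ and link its paths cyclically by Lemma~\ref{link}. The congruence holds because the number of internal vertices of a path is $-1$ modulo $k-1$. For (ii), group the systems by $(*)$ and apply (i) to each group in turn, adding to $D$ all edges of the systems and of earlier cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mu,c\ll p,\alpha$. After deleting up to $cn^{k-1}$ Hamilton cycles from $H$ we still have an $(n,p,\mu+k!c,\alpha/2)$ $k$-graph. Repeated use of Theorem~\ref{LMM} therefore gives $t:=f(H)\ge cn^{k-1}$. Now choose
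\[
1/n\ll\mu\ll\eps\ll\xi_3\ll\beta_3\ll\delta_3\ll\xi_2\ll\beta_2\ll\delta_2\ll\xi_1\ll\beta_1\ll\delta_1\ll\zeta\ll\tau\ll c.
\]
Take $G$ from Lemma~\ref{round}. Let $G_i$ be its $\beta_i$-core and $Y_i=V\sm J(G_i)$. Then $G_1\subseteq G_2\subseteq G_3$ and $Y_3\subseteq Y_2\subseteq Y_1$, with $|Y_i|\le\delta_in$. Colour the edges of $G$ randomly with colours $1,2,3$, and let $R_i$ consist of the edges of $G_i$ with colour $i$. By Lemmas~\ref{core} and~\ref{inherit}, we may assume that $R_i$ is $\xi_i$-rich and $\zeta$-flexible, with $J(R_i)=V\sm Y_i$.

We first cover $B=G\sm G_3$, which satisfies $\Delta(B)\le2\delta_3n^{k-1}$. Apply Lemma~\ref{paths} to the edges of $B$ with both joints in $Y_2$. This gives a family $\Pa_1$ of $O(\delta_2n^{k-1})$ paths, each with at most $\delta_2n$ edges. Every other edge of $B$ has one joint in $Y_3$ and the other outside $Y_2$. At each $v\in Y_3$, pair such edges greedily into two-edge paths through $v$. The unpaired edges pairwise meet outside $v$, so there are at most $kn^{k-2}$ of them. Let $\Pa_2$ consist of these two-edge paths and the unpaired edges.

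Each $v\in Y_2$ is an end of $O(n^{k-2})$ paths of $\Pa_1\cup\Pa_2$. We extend the paths at all these ends, one at a time. At an end $v$, choose a previously unchosen edge of $H\sm B$ containing $v$. We require its other vertices to avoid $Y_1$, the current path, and all vertices already in $n^{k-2}$ chosen edges. This excludes at most $(\delta_1+O(\delta_2))n$ vertices, so a choice exists because $d_H(v)\ge t$. Mark the chosen edge with $v$ and any other vertex as joints. The set $E$ of chosen edges has $\Delta(E)=O(n^{k-2})$.

The extended paths of $\Pa_1$ have their ends in $J(R_1)$. By Corollary~\ref{complete}(i) we can complete each to its own Hamilton cycle, edge-disjointly, using $R_1\sm E$. The extended paths of $\Pa_2$ have two edges and ends in $J(R_2)$, and each vertex lies in at most $3\delta_3n^{k-1}$ of them. So Corollary~\ref{complete}(ii) covers them using $R_2\sm E$. Let $t_0$ be the total number of cycles, and let $G^*$ be the unused part of $G_3\sm E$. The loads of $(G_3\sm E)\cup B\cup E$ are $t\pm O(n^{k-2})$, so those of $G^*$ are $t-t_0\pm O(n^{k-2})$. Also $G^*\supseteq R_3\sm E$ and $J(G^*)\subseteq J(R_3)$. Hence $G^*$ is $(\xi_3/2)$-rich and $(\xi_3/2)$-flexible.

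It remains to balance $G^*$. Pair up the vertices of odd joint degree and delete edge-disjoint connectors for the pairs. This changes each load by at most $n$ and makes all the loads $b(v)$ integers, with sum divisible by $k-1$. Choose integers $M$ and $s=\Theta(n^{k-2})$ with $s\le M-b(v)\le3s$ for all $v$, and write $\sum_v(M-b(v))=(k-1)N$. Form a list in which each $v$ occurs $M-b(v)$ times consecutively. Since $N\ge3s$, the positions in each residue class modulo $N$ hold $k-1$ distinct vertices. By $(*)$ we can merge these $(k-1)$-sets into $N'=O(n^{k-2})$ sets $Z_i$, each of size at most $\eps n/2$ and divisible by $k-1$. Each $v$ lies in exactly $M-b(v)$ of the sets $Z_i$.

For each $i$, take an unused edge avoiding $Z_i$, complete it to a cycle on $V\sm Z_i$ by Corollary~\ref{complete}(i), and delete this cycle. Every load is now $M-N'$, and what remains is $(\xi_3/4)$-rich. By Lemma~\ref{decomp} it consists of $M-N'$ Hamilton cycles. Therefore $\ham(H)\ge t_0+M-N'\ge t-O(n^{k-2})$.
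\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
A decomposition has $t$ cycles, and $v$ is a joint in $2(d(v)-t)$ edges. Counting the joints in $S$ gives \eqref{hall}.

Conversely, let each $v$ supply $2(d(v)-t)$ units, at most one to each edge containing it, and let each edge accept at most two units. The total supply is $2|H|$. By \eqref{hall} and the max-flow min-cut theorem, all of it can be delivered integrally. This marks $H$ with all loads equal to $t$. As $t\ge pn^{k-1}/k!$, Lemma~\ref{round} gives a balanced $(\tau,2\mu)$-ordered marking $G$ of $H$. Its joint degrees are $2(d(v)-t)\ge2\eps t$. So $G$ is its own $\beta$-core for small $\beta$, and Lemmas~\ref{core} and~\ref{decomp} finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{regular}]
Delete fewer than $n/(k-1)$ edges to make $t=(k-1)|H|/n$ an integer. All degrees are now within $2\mu n^{k-1}$ of their average $\bar d=kt/(k-1)$, so $\delta_1(H)\ge(1+\frac1{2k})t$. Given $S$, put $s=\min\{|S|,n-|S|\}$. Since
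\[
2(d(v)-t)=\tfrac2kd(v)+2(1-\tfrac1k)(d(v)-\bar d),
\]
the left side of \eqref{hall} is at most $\sum_e\frac2k|e\cap S|+4\mu sn^{k-1}$. Every edge has $\min\{2,|e\cap S|\}\ge\frac2k|e\cap S|$, with a surplus of at least $1/k$ if it meets both $S$ and $V\sm S$. There are at least $csn^{k-1}$ such edges for some $c=c(p)>0$. This follows from the minimum degree when $s/n\ll p$, and from quasirandomness otherwise. So Theorem~\ref{exact} applies.
\end{proof}

\section{Proofs of the key lemmas}\label{sec:proofs}

\subsection{The rounding lemma}

\begin{proof}[Proof of Lemma~\ref{round}]
Let $w$ be the $t$-weighting minimising $\sum w(e,J)^2$. The Karush--Kuhn--Tucker conditions give reals $y_v$ and $\lambda_e\ge0$ such that
\[
w(e,J)=\max\{0,y(e,J)-\lambda_e\},\qquad\text{where }y(e,J)=\sum_{v\in e}y_v-\frac12\sum_{v\in J}y_v,
\]
and $\lambda_e=0$ unless $\sum_Jw(e,J)=1$. Order $V$ by increasing $y_v$, and let $T$ be the last $3\tau n$ vertices. For each edge $e$, the pair $J_e$ of its first two vertices maximises $y(e,J)$, and hence also $w(e,J)$.

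We claim that $w(e,J_e)\ge c/k^2$ whenever $e\sm\{v\}\subseteq T$ for some $v\in e$. The edges through $v$ with no other vertex in $T$ have total weight at least $t-3\tau n^{k-1}\ge cn^{k-1}/2$. So one of them, $e'$, has a pair $J$ with $w(e',J)\ge c/k^2$. Replacing vertices by later ones cannot decrease $\max_Jy(e,J)$, so $y(e,J_e)\ge y(e',J)\ge c/k^2$. This proves the claim if $\lambda_e=0$. Otherwise the weights on $e$ sum to $1$, and $w(e,J_e)\ge1/\binom k2$.

For sets $X_1,\dots,X_k$ as in the definition of an ordered $k$-graph, it follows that
\begin{equation}\label{box}
\sum w(\{x_1,\dots,x_k\},\{x_1,x_2\})\ge\tau|X_1|\cdots|X_k|-\mu n^k,
\end{equation}
where the sum runs over the tuples in $X_1\times\dots\times X_k$ that form edges.

Call an edge \emph{fractional} if one of its weights is neither $0$ nor $1$. For $F\subseteq H$, the weightings of $F$ with prescribed loads form a polytope. An extreme point of it has at most $n$ fractional edges. Indeed, the weights of a fractional edge can be perturbed in two opposite directions, and some nontrivial combination of $n+1$ such perturbations preserves all $n$ loads.

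Split $H$ into at most $n^{k-3/2}$ blocks of at most $n^{3/2}$ edges. Independently for each block, replace the restriction of $w$ by a random extreme point with the same loads, whose expectation is that restriction. By Hoeffding's inequality, the left side of \eqref{box} drops by more than $\mu n^k/2$ with probability $\exp(-\Omega(n^{k-3/2}))$. As $k\ge3$, a union bound over the $2^{kn}$ choices of sets succeeds. At most $n^{k-1/2}$ edges are still fractional. Consequently the pairs of weight $1$ already define a $(\tau,2\mu)$-ordered marked $k$-graph.

For the first assertion, pass to an extreme point on the set of fractional edges, and discard the at most $n$ edges that remain fractional. For the second, summing the loads shows that every edge has total weight $1$. The numbers $x(e,v)=\sum_{J\ni v}w(e,J)\in[0,1]$ then sum to $2$ at each edge, and to the integer $2(d_H(v)-t)$ at each vertex. Rounding this flow marks the fractional edges without changing any load.
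\end{proof}

\subsection{The core lemma}

We model each gadget by a \emph{linear} $k$-graph, in which no two edges share two vertices. The model is built by the swapping argument of Sauer and Spencer~\cite{SS}, and its copies are counted edge by edge as in~\cite{KNRS}.

\begin{proof}[Proof of Lemma~\ref{core}]
Put $Y=V\sm J(G_\beta)$. Let $T$ be the last $3\tau n$ vertices and $T'$ the last $\tau n$. The deletion process removes at most $\beta n^k$ edges. Suppose that $|Y|>\delta n$. Let $X_3=\dots=X_k$ be the last $\delta n/2$ vertices, $X_1=Y\sm X_3$ and $X_2=T\sm X_3$. These sets give more than $k!\beta n^k$ tuples forming deleted edges, a contradiction. So $|Y|\le\delta n$.

A deleted edge through $v$ either contains another vertex of $Y$ or was deleted at the step of $v$. Hence $\Delta(G\sm G_\beta)\le2\delta n^{k-1}$. Taking $X_1=Y\sm T'$, $X_2=T\sm T'$ and $X_3=\dots=X_k=T'$ now gives
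\[
\tau^k|X_1|n^{k-1}-\mu n^k\le2k!\,\delta|X_1|n^{k-1},
\]
so $|Y\sm T'|\le\sqrt\mu\,n$.

Let $\mu\ll\lambda\le\tau$. Consider a request in which every root has degree at least $\lambda n^{k-1}$ in $G_\beta$, and also joint degree at least $\lambda n^{k-1}$ if it is to be an end. We show that it has $\xi_\lambda$-many gadgets, where $\xi_\lambda$ depends only on $\lambda$. The lemma follows by taking $\lambda=\beta$ for all requests, and $\lambda=\tau/2$ for internal switches.

Let $T_1$ and $T_2$ be the first and second thirds of $T$ with $Y$ removed, and let $T_3$ be the last $\lambda n/10$ vertices. Call a vertex \emph{low} if it lies outside $Y\cup T_3$, and \emph{high} if it lies in $T'$ and is not low. All but $\sqrt\mu\,n$ vertices are low or high, and all of $T_1\cup T_2$ is low. The ordered property holds in $G_\beta$ for subsets of each of the patterns
\begin{equation}\label{patterns}
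(\text{low},T_1;T_3,\dots,T_3)\qquad\text{and}\qquad(T_1,T_1;T_2\cup T',T_3,\dots,T_3),
\end{equation}
because the joints, which are listed first, avoid $Y$.

Each root $u$ plays one role, joint or inner, in at least $\lambda n^{k-1}/2$ edges of $G_\beta$. We take the role to be joint if $u$ is to be an end. In at least $\lambda n^{k-1}/4$ of these edges, all other vertices are low or high and lie outside $T_3$. List those vertices with the joints first. We obtain a family $\mathcal L_u$ of at least $2^{-k-1}\lambda n^{k-1}$ tuples with a common low/high pattern, in which the joints are low.

We now build the model. For each occurrence of a root $u$ in a path of the gadget, create \emph{seed edges} containing $u$ in its chosen role: two if $u$ is to be an internal joint, and one otherwise. Their other vertices are new \emph{seed vertices}, labelled low or high as in $\mathcal L_u$. Let $\sigma$ be $k$ plus the number of seed vertices, and let $\ell$ be a large constant depending only on $k$. Add $\ell+1-\sigma$ vertices of \emph{type 1}, $\sigma+1$ of \emph{type 2}, and a number of \emph{type 3} to be determined. Designate type 1 vertices for the ends that are not roots. Call the remaining vertices of types 1 and 3 \emph{movable}.

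Each path of the model has length $\ell$, except that the longer path of an absorber has length $\ell+1$. It contains its own roots and seed edges. It contains every other seed vertex, as a joint if low and as an inner vertex if high. If $y\le\sigma$ of its joints are roots or seed vertices, we use $\sigma-y$ vertices of type 2 as joints, or $\sigma-y+1$ in the longer absorber path. The other type 2 vertices are inner. Exactly $\ell+1-\sigma$ joints remain, and we fill them with the type 1 vertices. Counting vertices shows that the number of remaining inner positions is the same in every path, and we fill these with the type 3 vertices. As $\ell$ is large, we can space things out so that each non-seed edge has at most one vertex that is not movable. Every non-seed edge then fits a pattern in \eqref{patterns}, with type $i$ corresponding to $T_i$.

Next we make the model linear, adding one path at a time. Let $\Gamma$ and $\Gamma'$ be the graphs of pairs covered by edges of the earlier paths and of the new path. Both have degree bounded independently of $\ell$. Any pair in $\Gamma\cap\Gamma'$ contains a movable vertex $x$. In the new path, swap $x$ with a movable vertex of the same type at distance at least three from $x$ in $\Gamma\cup\Gamma'$. This reduces $|\Gamma\cap\Gamma'|$, so after finitely many swaps the model is linear.

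Let $r$ be the number of non-root vertices. Consider the maps that send the seed vertices of each seed edge at $u$ to a tuple of $\mathcal L_u$, and send each vertex of type $i$ into $T_i$. There are at least $c_\lambda n^r$ of these, where $c_\lambda>0$ depends only on $\lambda$. We require the non-seed edges, one at a time, to map to correctly marked edges of $G_\beta$. Suppose that $N$ maps remain and the next edge is $e$. Once the images of the vertices outside $e$ are fixed, linearity shows that the earlier conditions restrict the image of $e$ to a product of sets. By \eqref{patterns}, at least $\tau N-\mu n^r$ maps survive. Only $O(n^{r-1})$ maps fail to be injective or hit a root, and each body arises from at most $r!$ maps. Since $\mu\ll\lambda$, the request has $\xi_\lambda$-many gadgets.
\end{proof}

\subsection{The path decomposition lemma}

Lov\'asz~\cite{Lov} proved that a graph with all degrees odd decomposes into paths so that each vertex is an end exactly once. By attaching a pendant edge to each vertex of even degree, it follows that every graph decomposes into paths with each vertex an end at most twice (see also~\cite{BM}). We apply this to the pairs of joints, and then distribute the inner sets at random.

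\begin{proof}[Proof of Lemma~\ref{paths}]
We may assume that $n$ is large. Colour the edges greedily with at most $kn^{k-3}$ colours so that edges with the same joints and the same colour have disjoint inner sets. It suffices to obtain $O(n)$ ends at each vertex within one colour. Let $m(uv)\le n$ be the number of edges of this colour with joints $u,v$.

Fix a power of two $K\ge64k$. Edges with $m(uv)<K$ are left as one-edge paths. For each power of two $M\ge K$, take the graph of pairs with $M\le m(uv)<2M$. If $M\le n^{1/4}$, split it into $\lceil\sqrt n\rceil$ graphs of maximum degree at most $\lceil\sqrt n\rceil$, according to $u+v$ modulo $\lceil\sqrt n\rceil$. Call the resulting graphs \emph{pieces}. The values of $M$ over all pieces sum to $O(n)$. We treat the pieces independently.

Fix a piece $F$. For $1\le i<2M$, its $i$th \emph{layer} consists of the pairs with $m(uv)\ge i$. Independently for each layer, label $V$ uniformly at random with $q=32k$ labels. Split the layer according to the set of labels on each pair, and decompose each part into paths by Lov\'asz's theorem. Each vertex is an end at most $2q$ times in each layer. Put $\ell=M/K$. Cut each path at every $\ell$th vertex, starting from an independent uniform offset, to get \emph{segments} of length at most $\ell$.

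A pair $uv$ has $m=m(uv)$ inner sets and lies in $m$ segments. We process the pairs in a fixed order, assigning the inner sets of each pair bijectively to its segments. An inner set \emph{conflicts} with a segment if it meets the segment or an inner set already assigned to it. Each segment conflicts with at most $k\ell\le m/4$ of the disjoint inner sets of $uv$. Call an inner set \emph{bad} if it conflicts with more than $m/4$ of the segments through $uv$. Join an inner set to a segment if it is bad or they do not conflict. This bipartite graph has minimum degree at least $3m/4$, so by Hall's theorem it has $\lceil m/4\rceil$ disjoint perfect matchings. Use one of them, chosen uniformly. Given the past, any particular assignment has probability at most $4/M$.

An inner set $I$ of $uv$ is bad with probability $e^{-\Omega(M)}$. To see this, note that $I$ meets the segment through $uv$ in a given layer only if some vertex of $I$ has the label of $u$ or $v$. This has probability at most $1/16$, independently over layers. So it happens in more than $m/8$ layers with probability $e^{-\Omega(M)}$. Now condition on the segments. Each earlier pair has at most $k$ inner sets meeting $I$, so it causes at most $k$ conflicts with $I$. The conditional expectations of these numbers of conflicts sum to at most $m\ell\cdot4k/M\le m/16$. The martingale form of Chernoff's bound shows that their total exceeds $m/8$ with probability $e^{-\Omega(M)}$.

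Finally, cut out each edge with a bad inner set as a one-edge path. The remaining parts of the segments are loose paths. We count the ends at a vertex $v$. Lov\'asz's theorem contributes $O(n)$ in total. Given the paths in the layers, the cuts at $v$ are independent, and their expected number is at most $\sum_F2Md_F(v)/\ell\le2Kn$. With high probability no piece with $M>n^{1/4}$ has a bad set. The other pieces independently contribute $O(n^{3/4})$ bad edges with joint $v$ each, with total expectation at most $\sum_F2Me^{-\Omega(M)}d_F(v)=O(n)$. Chernoff's bound and a union bound over $v$ complete the proof.
\end{proof}

\subsection{The linking lemma}

We use a special case of a theorem of Ehard, Glock and Joos~\cite[Theorem 1.2]{EGJ}.

\begin{thm}\label{EGJ}
For $r\ge2$ there is $\eps>0$ such that the following holds for large $\Delta$. Consider an $r$-graph with degrees at most $\Delta$, pair degrees at most $\Delta^{1/2}$ and at most $\exp(\Delta^{\eps^2})$ edges. Given at most $\exp(\Delta^{\eps^2})$ sets $S$ of edges, each of size at least $\Delta^{3/2}$, some matching contains $(1\pm\Delta^{-\eps})|S|/\Delta$ edges of each $S$.
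\end{thm}

We combine it with weights defined by random walks, as in~\cite{JK}.

\begin{lemma}\label{cover}
Let $1/n\ll\beta$ and $1/n\ll\nu\ll\theta$. Suppose that all loads of $G$ are $(1\pm\nu)t$, and that $t$ and all positive joint degrees are at least $\beta n^{k-1}$. Then $G$ has $\lceil(1-\theta)t\rceil$ edge-disjoint path systems such that all but $\theta n$ vertices of $G$ are internal in each system, and each vertex is internal in all but $\theta t$ systems.
\end{lemma}

\begin{proof}
Take $\nu\ll1/\ell\ll\theta$. Consider walks $v_0e_1v_1\dots e_\ell v_\ell$ in which $e_i$ has joints $v_{i-1},v_i$. Give such a walk weight $(2\ell)^{-1}\prod_{i=1}^{\ell-1}j_G(v_i)^{-1}$. The walks traversing a given edge in a given direction at a given position have total weight $1/(2\ell)$. They are distributed as a random walk continued from that edge in both directions. A step of this random walk hits a prescribed vertex other than the current joint with probability at most $1/(\beta n)$. In particular, the walk is a path with probability $1-O(1/n)$.

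Let $x(P)$ be the weight of a path $P$, summed over its two directions. The paths through an edge have total weight at most $1$. Those through a vertex $v$ have weight at most $b_G(v)+j_G(v)/(2\ell)\le(1+1/\ell)b_G(v)$. Those with $v$ internal have weight at least $(1-1/\ell-O(1/n))b_G(v)$. The paths through two given vertices have weight $O(t/n)$, and those through two given edges have weight $O(1/n)$.

Put $M=\lceil(1+2/\ell)t\rceil$ and form a hypergraph on $G\cup(V\times[M])$. For each path $P$ of length $\ell$ and each $i\in[M]$, include the hyperedge $E(P)\cup(V(P)\times\{i\})$ independently with probability $\sqrt n\,x(P)/M$. With high probability the degrees are at most $(1+o(1))\sqrt n$ and the pair degrees are at most $n^{1/4}$. Also, each $v$ is internal in the paths of at least $(1-2/\ell)t\sqrt n$ hyperedges. Theorem~\ref{EGJ} gives $M$ edge-disjoint path systems in which each vertex is internal at least $(1-3/\ell)t$ times. So each vertex fails to be internal at most $6t/\ell$ times. Hence at most $6t/(\ell\theta)\le\theta t$ systems have more than $\theta n$ non-internal vertices, and we discard these.
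\end{proof}

The next proof follows the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, with a reweighting step like the boosting in~\cite{GKLO}.

\begin{proof}[Proof of Lemma~\ref{link}]
Take $1/n\ll\theta\ll\gamma\ll\sigma\ll\xi,\zeta$. All gadgets below lie in $G\sm D$ and have bodies avoiding $Z$, the vertices $u_i,v_i$ and all vertices already used. Only $O((\eps+\sigma)n/\xi^2)$ vertices are ever excluded in this way, so Lemma~\ref{inherit}(ii) applies.

For every $r\le1/\xi$, select each available $r$-set independently with probability $\sigma n^{1-r}$, and give it a uniformly random pair of its vertices. With high probability at most $2\sigma n/\xi$ sets are selected. Also, for every $(k-1)$-set $S$, at least $\sigma\xi^3n/3$ of them are bodies of absorbers for $S$ with the given pair as ends. The expected number of intersecting pairs of selected sets is at most $\sigma^2n/\xi^2$. After deleting intersecting and useless sets, we obtain disjoint paths of which at least $\sigma\xi^3n/4$ can absorb any given $S$ without changing their ends.

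Using connectors greedily, string these paths into one path from $u_m$ to some $x\in J(G)$, and join $u_i$ to $v_i$ for each $i<m$. Then repeat the sampling with $\gamma$ in place of $\sigma$. This gives a \emph{reservoir} of disjoint sets, with at most $2\gamma n/\xi^2$ vertices in total, which contains bodies of at least $\gamma\xi^3n/4$ connectors for every pair in $J(G)$.

Let $G'$ be obtained from $G\sm D$ by deleting $Z$, $v_m$, the paths built so far and the reservoir, and let $n'$ be its order. It is $(\xi/2)$-rich and has imbalance at most $2\zeta^3n^{k-1}$. For distinct $u,v\in V(G')$, fix internal switches $(P_u,P_v)$ in $G'$ on at least $\zeta n^r/2$ different bodies of one size $r$. Let $\varphi_{uv}\colon G'\to\mathbb R$ be the average of $\mathbf 1_{P_v}-\mathbf 1_{P_u}$ over these switches. Viewed as an edge weighting, it has load $1$ at $v$, load $-1$ at $u$ and load $0$ elsewhere. Moreover $|\varphi_{uv}(e)|\le2n^{1-k}/\zeta$ always, and $|\varphi_{uv}(e)|\le2n^{-k}/\zeta$ if $u,v\notin e$. If $\bar b$ is the average load of $G'$, then
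\[
g=1+\frac1{n'}\sum_{u\ne v}(b_{G'}(u)-\bar b)\,\varphi_{uv}
\]
has load $\bar b$ at every vertex, and $|g(e)-1|=O(\zeta^2)\le1/2$ for every edge $e$.

Keep each edge $e$ of $G'$ independently with probability $g(e)/2$. With high probability Lemma~\ref{cover} applies to the result. It gives a system of at most $\theta n$ paths missing at most $\theta n$ vertices of $G'$. Join these paths into one path from $x$ to $v_m$ through the reservoir. At most $3\gamma n/\xi^2$ vertices of $V\sm Z$ remain uncovered. Their number is divisible by $k-1$, since every path has order $1$ modulo $k-1$. Split them into $(k-1)$-sets and absorb these into different absorbing paths.
\end{proof}

\subsection{The Hamilton decomposition lemma}

We first show that a rich $k$-graph can be covered with little help from a reserve.

\begin{lemma}\label{approx}
Let $1/n\ll\nu\ll\eta\ll\xi\ll1$ with $n$ divisible by $k-1$. Let $G$ and $R$ be edge-disjoint and $\xi$-rich, with $J(G)=J(R)$ and with imbalances at most $\nu n^{k-1}$. Then some edge-disjoint Hamilton cycles in $G\cup R$ cover $G$ and use a subgraph of $R$ of maximum degree at most $\eta n^{k-1}$.
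\end{lemma}

\begin{proof}
Take $\nu\ll\theta\ll1/q\ll\eta$ with $q$ an integer, and put $\gamma=q^{-2}$ and $Q=q^{2k-1}$. Independently place each vertex in a uniformly random choice of exactly $\gamma Q$ of the sets $U_1,\dots,U_Q$. Split $G$ at random into $G_1,\dots,G_Q$. Let $t$ be the average load of $G$, and put $t'=(1-\gamma)^{k-1}t/Q$. By Lemma~\ref{inherit} and its proof, we may assume the following for all $i$.
\begin{itemize}[noitemsep]
\item $|U_i|=(\gamma+o(1))n$, and $|U_i\cap U_{i'}|\le2\gamma^2n$ for $i'\ne i$.
\item $R[U_i]$ is $\xi'$-rich and $\xi'$-flexible, where $\xi'$ depends only on $\xi$, and its set of joints is $J(G)\cap U_i$.
\item $G_i-U_i$ has loads $(1\pm3\nu/\xi)t'$, and its positive joint degrees are $\Omega(n^{k-1})$.
\item Each $v\notin U_i$ lies in at least $\xi(\gamma n)^{k-1}/(2Q)$ edges of $G_i$ whose other vertices are in $U_i$. If $v\in J(G)$, it is a joint in this many such edges.
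\end{itemize}

Apply Lemma~\ref{cover} to $G_i-U_i$ to get $m=\lceil(1-\theta)t'\rceil$ path systems. In each system, make every non-internal vertex $v\notin U_i$ internal by adding edges from the last item. We add one edge with joint $v$ if $v$ is an end, two such edges if $v\in J(G)$ is uncovered, and one edge otherwise. As $\theta\ll1/q$, we can choose these edges greedily so that none is used twice and those added to one system are disjoint within $U_i$. Each system now has at most $2k\theta n$ vertices in $U_i$, and these include all its ends.

Complete the systems to Hamilton cycles one at a time, by applying Lemma~\ref{link} to $R[U_i]$ with $Z$ the set of internal vertices in $U_i$. This is possible because the previously used edges of $R[U_i]$ have maximum degree at most
\[
2m+\gamma Q(2\gamma^2n)^{k-1}=O\big((\gamma n)^{k-1}/q\big).
\]
In total we use a subgraph of $R$ of maximum degree at most $2\gamma Qm\le2\gamma n^{k-1}$. Each vertex has its load in $G$ reduced by at least $(1-\gamma)Qm$, so the uncovered part of $G$ has maximum degree at most $2k\gamma n^{k-1}$. Cover these edges by Corollary~\ref{complete}(ii), applied to $R$.
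\end{proof}

It remains to absorb the unused part of the reserve. We do this by passing vertices between cycles along a network of switches that is fixed in advance. This idea was developed for transversals by Bowtell and Montgomery~\cite{BoM} and adapted to perfect matchings by Hou and Zhang~\cite{HZ}. We need a network of linear size that uses no vertex too often.

Let each \emph{terminal} $i$ have a list $\Lambda_i\subseteq X$ of size at most $100k$ and a default value $z_i^0\in\Lambda_i$. A choice of values $z_i\in\Lambda_i$ is \emph{valid} if it has the same multiset of values as the default. A \emph{network} is a loopless multigraph whose nodes include the terminals and whose edges, called \emph{wires}, are labelled by pairs from $X$. A \emph{setting} gives one element of each label to each of the two nodes on that wire. The \emph{content} of a node is the multiset of elements it receives, together with its value if it is a terminal.

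\begin{lemma}\label{network}
There is $h=h(k)$ such that the following holds for all integers $1\le g\le|X|$. If each element of $X$ is in at most $\Delta$ lists, then there is a network of maximum degree less than $h$, with each element in at most $h(g\Delta+|X|^2/g)$ labels, which has a setting for each valid choice such that the content of every node is independent of the choice.
\end{lemma}

\begin{proof}
Regard multisets as vectors in $\mathbb Z^X$, and write $n=|X|$. A \emph{link} of type $uv$ is a pair of parallel wires labelled $\{u,v\}$, set in opposite ways by default. By resetting one of them we can transfer $\pm(v-u)$ along the link. We must build links along which the surpluses $z_i-z_i^0$ can be moved so that they cancel.

At first we allow one node of unbounded degree for each pair $uv$, called its \emph{market}. All links at this market have type $uv$. Link terminal $i$ to the market of $z_i^0z$ for each $z\in\Lambda_i\sm\{z_i^0\}$. Let $m(uv)$ be the number of these links at market $uv$, so that $\sum_vm(uv)=O(\Delta)$ for each $u$. After the terminals send out their surpluses, market $uv$ holds $a(u,v)(v-u)$, where $a$ is an antisymmetric integer function with $|a|\le m$. The surpluses sum to zero, so $a$ is a circulation on $X$.

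Given a closed walk of length at most four on $X$, we may add a node with one link to the market of each step, ignoring stationary steps. The differences along the steps sum to zero. So this node can add the unit circulation around the walk to $a$, in either direction, without changing its own content. We now choose enough walks to cancel every possible $a$.

Fix a map $\phi$ from $X$ to a subset $X'$ of size $\lceil n/g\rceil$, with fibres of size at most $g$. For each pair $uv$, take $m(uv)$ copies of the closed walk $u,v,\phi(v),\phi(u)$, and subtract this walk $a(u,v)$ times. The steps between each $v$ and $\phi(v)$ cancel because $a$ is a circulation. What remains is the image $a'$ of $a$ under $\phi$. It is a circulation on $X'$ with $|a'|\le m'$, where $m'$ is the image of $m$.

We can write $a'=\sum_{x\in X}a_x$ with integer circulations satisfying $|a_x|\le\lceil m'/n\rceil$. Indeed, round $a'/n$ to an integer circulation. The remainder is bounded by $(n-1)\lceil m'/n\rceil$, so we may continue by induction. For each $x\in X$ and each pair $uv$ in $X'$, take $\lceil m'(uv)/n\rceil$ copies of the closed walk $u,v,x$, and subtract it $a_x(u,v)$ times. The steps at $x$ cancel, so this removes exactly $a_x$.

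Each element lies in $O(g\Delta)$ walks of the first kind. It plays the role of $x$ in $O(\Delta+|X'|^2)$ walks of the second kind, and the role of $u$ or $v$ in $O(g\Delta+n|X'|)$. Hence it lies in $O(g\Delta+n^2/g)$ labels.

Finally, replace each market having $s$ links by $s$ nodes, one for each link. Join these by links of the same type along a multigraph of bounded degree in which at least $\min\{|S|,s-|S|\}$ edges leave each set $S$. Such expanders exist for every $s$ (see~\cite{HLW}). The new nodes receive amounts in $\{0,\pm(v-u)\}$ with sum zero. By the max-flow min-cut theorem, these can be cancelled with at most one transfer along each link. All degrees are now bounded, and the number of labels containing each element has grown by only a constant factor.
\end{proof}

We also use the template of Montgomery~\cite[Lemma 10.7]{Mon}. For large $N$ there is a bipartite graph of maximum degree at most $100$ with classes $I$ and $I_1\cup I_2$, where $|I|=3N$ and $|I_1|=|I_2|=2N$, in which $I$ has a perfect matching to $I_1\cup I'$ for every $N$-set $I'\subseteq I_2$.

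\begin{lemma}\label{absorb}
Let $1/n\ll\rho\ll\eta\ll\xi\ll1$ with $n$ divisible by $k-1$, and let $G$ be balanced and $\xi$-rich. Let $L_0\subseteq R\subseteq G$ with $|R|\ge n$ and $\Delta(R)\le\rho n^{k-1}$. Then there is $A\subseteq G\sm R$ with $\Delta(A)\le\eta n^{k-1}$ such that $A\cup L$ decomposes into Hamilton cycles for every $L\subseteq R$ with $b_L=b_{L_0}$.
\end{lemma}

\begin{proof}
Call such an $L$ \emph{admissible}, and note that then $|L|=|L_0|$. Put $X=J(G)$ and $N=|R|$. We first distribute $L$ among \emph{slots}, each of which selects one item from a short list.

Choose $F\subseteq G\sm R$ of size $3N-|L_0|$ at random. We may assume that $\Delta(F)\le\sqrt\rho\,n^{k-1}$. In the template, place the edges of $F$ on $I_1$ and on $N-|L_0|$ vertices of $I_2$, and place those of $R$ on $N$ further vertices of $I_2$. Each vertex of $I$ is a slot, whose list consists of the edges placed on its neighbours. For admissible $L$, these slots can select each edge of $L\cup F$ exactly once.

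For every ordered pair $(u,v)$ of distinct vertices of $X$, add $\lceil2\rho n^{k-1}/|X|\rceil$ slots with list $\{u,v\}$ and default item $u$. We regard a selected vertex as a trivial path with both ends at that vertex. For admissible $L$, the function $a=d_L-d_{L_0}=(j_L-j_{L_0})/2$ is supported on $X$, sums to zero and has $|a|\le\rho n^{k-1}$. Send $(a(u)-a(v))/|X|$ from $u$ to $v$ whenever this is positive, and round the flow. This shows that the new slots can choose so that each $u$ is selected exactly $a(u)$ fewer times than by default. With these selections,
\begin{itemize}
\item[$(\dagger)$] neither the multiset of vertices nor the multiset of ends of the selected items depends on $L$.
\end{itemize}

The \emph{ports} of a slot are the vertices of the items on its list. Each vertex is a port of $O(\sqrt\rho\,n^{k-1})$ slots. Give each slot two \emph{end terminals}, whose lists are its ports in $X$ and whose values are the ends of the selected item. Also give it \emph{internal terminals}, whose lists are all its ports and whose values are the ports outside the selected item, once each. The number of these does not depend on $L$. Take the values for $L_0$ as defaults. By $(\dagger)$, every admissible $L$ gives a valid choice for both kinds of terminal.

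Apply Lemma~\ref{network} with $g=\lceil\rho^{-1/4}\rceil$, over $X$ for the end terminals and over $V$ for the internal terminals. Note that $|X|\ge\xi n$ by Lemma~\ref{inherit}(i). Discard the nodes with empty content. Since $k\ge3$, each vertex is in $O(\rho^{1/4}n^{k-1})$ labels.

Call the slots and wires \emph{cells}. The ports of a wire are the two vertices of its label. A wire is incident with its two nodes, and a slot with its terminals. For each node we embed a switch whose roots are its content, using end switches in the first network and internal switches in the second. This switch \emph{serves} the at most $h$ cells incident with the node. For each wire of the first network we also embed a connector for its ports, which serves that wire.

We require the gadgets to be edge-disjoint from one another and from $R\cup F$. The bodies serving any one cell must be disjoint from one another and from its ports. There are $O(\rho^{1/4}n^k)$ gadgets, and each vertex is a root of $O(\rho^{1/4}n^{k-1})$ of them. Embed them greedily, also avoiding vertices that already lie in $\rho^{1/8}n^{k-1}$ bodies. At each step $O(\rho^{1/8}n/\xi)$ vertices are forbidden, and the forbidden edges have maximum degree $O(\rho^{1/8}n^{k-1})$. So Lemma~\ref{inherit}(ii) supplies the next gadget.

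Given an admissible $L$, take the settings from Lemma~\ref{network}. Each element of the content of a node comes from one incident cell. We hand the corresponding path of its switch to that cell. Every cell thereby obtains a path system, as follows.
\begin{itemize}[noitemsep]
\item A wire of the second network gets two disjoint paths, each containing one port.
\item A wire of the first network gets one path ending at each port. Its connector joins them into a single path.
\item A slot gets two paths from its end terminals, which its selected item joins into a single path. It also gets one path through each remaining port.
\end{itemize}
In each case the vertex set consists of the ports and the bodies serving the cell. Neither this set nor the pairs of ends depend on $L$. Together, the systems partition the union of $L$, $F$ and all the gadgets.

Each system has $O(1/\xi)$ vertices, and each vertex lies in $O(\rho^{1/8}n^{k-1})$ systems. Apply Corollary~\ref{complete}(ii) to the systems for $L_0$, with $D=R$. Let $A$ be the union of the resulting $O(\rho^{1/16}n^{k-1})$ Hamilton cycles with $L_0$ removed. For any admissible $L$, replace the system of each cell by its system for $L$. Every cycle remains a Hamilton cycle, and the new cycles decompose $A\cup L$.
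\end{proof}

\begin{proof}[Proof of Lemma~\ref{decomp}]
We may assume that $\xi\ll1$. Take $1/n\ll\eta'\ll\sigma\ll\xi'\ll\rho\ll\eta\ll\xi$. Form $R\subseteq G$ by keeping edges with probability $\rho$, and form $R_0\subseteq R$ by keeping edges with probability $\sigma$. By Lemma~\ref{inherit} we may assume that $R$ is $\xi'$-rich, $J(R)=J(G)$ and $\Delta(R)\le\rho n^{k-1}$. We may also assume that $R$ and $R_0$ have imbalance $o(n^{k-1})$, and that the loads of $R_0$ lie between $\eta'n^{k-1}$ and $\sigma n^{k-1}$.

Let $A$ be given by Lemma~\ref{absorb} for $L_0=R\sm R_0$. Both $G$ and $A\cup L_0$ are balanced, so $G'=G\sm(A\cup R)$ has the same imbalance as $R_0$. It is also $(\xi/2)$-rich, with $J(G')=J(G)$. By Lemma~\ref{approx} we can cover $G'$ by edge-disjoint Hamilton cycles, leaving $L'\subseteq R$ with $\Delta(R\sm L')\le\eta'n^{k-1}$.

Now $A\cup L'$ is balanced, so $b_{L'}-b_{L_0}=b_{R_0}-b_{R\sm L'}$ is a constant integer $s$, and $0\le s\le\sigma n^{k-1}$. Remove $s$ further Hamilton cycles from $L'$ by applying Corollary~\ref{complete}(i) to $R$, each time starting from an unused edge. The remainder $L$ has $b_L=b_{L_0}$, so $A\cup L$ decomposes into Hamilton cycles.
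\end{proof}

\section{Avoiding optimal packings}\label{sec:constr}

The linear programme does not see that a Hamilton cycle which uses an edge inside a set $Y$ must also leave $Y$. The following construction exploits this.

\begin{constr}
Let $1/n\ll\gamma\ll\mu,1/k$ with $n$ divisible by $k-1$. Let $V=X\cup Y$ be a partition in which $m=|Y|=\gamma n+O(1)$ is congruent to $1$ modulo $k(k-1)$. Split $X$ into two nearly equal halves, and let $\Lambda$ be the family of $(k-1)$-sets that lie inside a half. The number
\[
t=|\Lambda|+\frac{k-1}k\binom{m-1}{k-1}
\]
is an integer. The edges of $H$ are all $k$-subsets of $Y$, the \emph{crossing} edges $S\cup\{y\}$ with $S\in\Lambda$ and $y\in Y$, and a uniformly random family of $k$-subsets of $X$, whose size is chosen so that $|H|=tn/(k-1)$.
\end{constr}

\begin{proof}[Proof of Proposition~\ref{constr}]
The density of $H[X]$ is $2^{2-k}k/(k-1)+O(\gamma)$, which lies between $2^{2-k}$ and $4/5$. By standard concentration bounds, with high probability $H$ is an $(n,2^{-k},\mu,2^{-k})$ $k$-graph with $\delta_1(H)>t$. Moreover, the degrees of $H[X]$ differ by $o(n^{k-1})$ and its pair degrees are $\Omega(n^{k-2})$.

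Spread weight $1$ uniformly over the pairs in each edge, except that in a crossing edge we use only the pairs inside $X$. Every vertex of $Y$ then has load exactly $t$. The loads $b(u)$ for $u\in X$ have average $t$ and differ by $o(n^{k-1})$. In an edge containing $u,v,z$, moving weight from $\{v,z\}$ to $\{u,z\}$ moves half as much load from $u$ to $v$. For all $u,v\in X$ with $b(u)>b(v)$, move load $(b(u)-b(v))/|X|$ from $u$ to $v$, spread evenly over the edges of $H[X]$ containing both. Each weight changes by $o(1)$, and all loads become $t$. Thus $f(H)=t$. In this weighting the pairs containing $v$ have total weight $2(d(v)-t)$, and summing over $v\in S$ gives \eqref{hall}. This proves (a).

For (b), give \emph{value} $k-1$ to each edge inside $Y$, value $1$ to each crossing edge, and value $0$ to the other edges. The total value is $mt$. The value of an edge is at least the load it puts on $Y$, so every Hamilton cycle has value at least $m$. If the cycle uses $i>0$ edges inside $Y$, then at least two of its crossing edges have a joint in $Y$, and so its value is at least $m+1$. Since $i\le m$, the value is at least $m+i/m$ in all cases.

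Suppose that $t-s$ edge-disjoint Hamilton cycles use $I$ edges inside $Y$ altogether. Then
\[
mt-(k-1)\left(\binom mk-I\right)\ge(t-s)m+\frac Im .
\]
It follows that $s\ge\binom mk/m^2\ge cn^{k-2}$ for some $c=c(\gamma)>0$.
\end{proof}

\end{document}
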